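\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Answer to Bukh's Question on Sums of Dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hanson and Petridis on the dilate sum
$A+2\cdot A$, and lower the exponent in it from $2.95$ to $20/7$.
\end{abstract}

\section{Introduction}

Given a finite non-empty subset $A$ of a commutative group, write
\[
A+2\cdot A=\{a+b+b : a,b\in A\}.
\]
This set lies inside $A+A+A$. So if $|A+A|\leq K|A|$, then Pl\"unnecke's
inequality \cite{Plu} gives
\[
|A+2\cdot A|\leq K^3|A|.
\]

Bukh \cite[Question 4.3]{Bu} asked whether the exponent $3$ can be replaced by a
smaller constant. Hanson and Petridis \cite[Theorem 1]{HaPe} proved that it can,
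with exponent $2.95$, in every commutative group. In the other direction,
Cutler, Pebody and Sarkar \cite{CPS} constructed sets of integers which rule out
every exponent below $2$. We know of no later proof or improvement of the upper
bound.

The proof in \cite{HaPe} runs a greedy covering algorithm with three possible
outcomes, and handles the hardest of them with the Balog--Szemer\'edi--Gowers
theorem and a further covering. This is iterated until $A$ is used up, and the
logarithmic losses are then removed by the tensor power trick. We show that all
of these steps can be dispensed with, and that the bound improves as a result.

\begin{theorem}\label{Dilates}
Let $A$ be a finite non-empty subset of a commutative group $G$. If
$|A+A|\leq K|A|$, then
\[
|A+2\cdot A|\leq K^{20/7}|A|.
\]
\end{theorem}

Since $K\geq 1$ and $20/7<2.86$, Theorem~\ref{Dilates} contains the theorem of
Hanson and Petridis. The proof uses only Pl\"unnecke's inequality, in the form
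due to Petridis \cite{Pe}, together with counting and H\"older's inequality.

Our starting point is taken from \cite[Section 3]{HaPe}: intersect $A$ with
translates of a subset of minimal growth, and treat each piece with Pl\"unnecke's
inequality and the inclusion of Katz and Koester \cite{KaKo}
(Lemma~\ref{Pointwise} below). From there we proceed differently. We look for no
structured subset, and instead estimate the additive energies of the sets
$S\cap(S+d)$, for a single sumset $S$, from both sides. One side is an injection
in the style of Ruzsa's triangle inequality \cite{Ru}. The other is a variant of
an inequality of Shkredov \cite{Shk}, and was suggested by the counting argument
of Katz and Tao \cite{KaTa} for sums and differences along a graph.

\subsection*{Organisation of the paper}

Section~\ref{Lemmas} contains two general lemmas, both with proofs. In
Section~\ref{Weight} we attach a weight function to $A+2\cdot A$ and estimate it;
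an outline of the argument follows Lemma~\ref{Pointwise}. In
Section~\ref{Proof} one application of H\"older's inequality combines the
estimates and gives Theorem~\ref{Dilates}.

\section{Lemmas}\label{Lemmas}

All sets from now on are finite subsets of a commutative group $G$.

\subsection{Pl\"unnecke's inequality}

The following lemma is from \cite{Pe}. We recall its proof to keep the paper
self-contained.

\begin{lemma}[Petridis]\label{Plunnecke}
Let $A$ and $X$ be non-empty and put $\kappa=|X+A|/|X|$. Suppose that
$|Z+A|\geq\kappa|Z|$ for all $Z\subseteq X$. Then for every set $C$,
\[
|X+A+C|\leq\kappa|X+C|.
\]
\end{lemma}

\begin{proof}
We induct on $|C|$, the case $C=\emptyset$ being trivial. Let $C'=C\cup\{c\}$ and
$Z=\{x\in X : x+c\in X+C\}$, so that $|X+C'|=|X+C|+|X|-|Z|$. The set $Z+A+c$ is
contained in both $X+A+C$ and $X+A+c$. Hence
\begin{align*}
|X+A+C'|&\leq|X+A+C|+|X+A|-|Z+A|\\
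&\leq\kappa\big(|X+C|+|X|-|Z|\big)=\kappa|X+C'|.\qedhere
\end{align*}
\end{proof}

\subsection{The additive energy of intersections}

For a set $U$ and $d\in G$ write $U_d=U\cap(U+d)$. Then $|U_d|$ is the number of
ways to express $d$ as a difference of two elements of $U$, so $U_d$ is non-empty
exactly when $d\in U-U$. The additive energy $E(U)$ is the number of solutions to
$u_1+u_2=u_3+u_4$ in $U$. Rewriting this equation as $u_1-u_3=u_4-u_2$ gives the
second of the standard identities
\begin{equation}\label{Identities}
\sum_{d}|U_d|=|U|^2,\qquad \sum_{d}|U_d|^2=E(U).
\end{equation}

The next lemma shows that few of the intersections $S_d$ can have both large
cardinality and small energy. It takes the place of the
Balog--Szemer\'edi--Gowers theorem. Its closest relative is Shkredov's bound
$\sum_d E(S_d)\geq E(S)^4/|S|^8$ for the Gowers $U^3$-norm of a set \cite{Shk}.

\begin{lemma}\label{Energy}
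For every non-empty set $S$,
\[
\sum_{d\in S-S}\frac{|S_d|^6}{E(S_d)}\leq|S|^4.
\]
\end{lemma}

\begin{proof}
Put
\[
c(d,h)=|S\cap(S+d)\cap(S+h)\cap(S+d+h)|=|(S_d)_h|=|(S_h)_d|.
\]
This vanishes unless $d,h\in S-S$, and all sums below run over $S-S$. Applying
\eqref{Identities} to $S_d$ and to $S_h$, we get
\[
\sum_h c(d,h)=|S_d|^2,\qquad \sum_h c(d,h)^2=E(S_d),\qquad
\sum_d c(d,h)=|S_h|^2.
\]
For each $d\in S-S$, H\"older's inequality with three equal exponents gives
\begin{align*}
|S_d|^6=\Big(\sum_h c(d,h)\Big)^3
&\leq\Big(\sum_h c(d,h)^2\Big)\Big(\sum_h|S_h|\Big)
\Big(\sum_h\frac{c(d,h)}{|S_h|}\Big)\\
&=E(S_d)\,|S|^2\sum_h\frac{c(d,h)}{|S_h|}.
\end{align*}
Dividing by $E(S_d)$ and summing over $d$, we obtain
\[
\sum_d\frac{|S_d|^6}{E(S_d)}
\leq|S|^2\sum_h\frac{1}{|S_h|}\sum_d c(d,h)
=|S|^2\sum_h|S_h|=|S|^4.\qedhere
\]
\end{proof}

\section{Counting results}\label{Weight}

Let $A$ be as in Theorem~\ref{Dilates}. Choose a non-empty $X\subseteq A$ for which
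$\kappa=|X+A|/|X|$ is least. Then $\kappa\leq K$, and Lemma~\ref{Plunnecke} applies
to $A$ and $X$. Put
\[
S=X+A,\qquad W=A+2\cdot A,\qquad n=|W|,
\]
so that $|S|=\kappa|X|$. For each $w\in W$ fix one representation $w=a_w+2b_w$ with
$a_w,b_w\in A$, and for $d\in G$ define the weight
\[
m(d)=|\{w\in W : b_w\in X+d\}|.
\]
Equivalently, $m(d)$ is the number of pairs $(w,x)\in W\times X$ with $b_w-x=d$.

We begin with the first two moments of $m$.

\begin{lemma}\label{Moments}
We have
\[
\sum_d m(d)=n|X|\qquad\text{and}\qquad\sum_d m(d)^2\geq\frac{n^2|X|}{\kappa}.
\]
\end{lemma}

\begin{proof}
The first sum counts each pair $(w,x)$ once. The second counts the solutions to
$b_w-x=b_{w'}-x'$, that is, to $b_w+x'=b_{w'}+x$, with $w,w'\in W$ and $x,x'\in X$.
The map $(w,x)\mapsto b_w+x$ sends $W\times X$ into $S$, so by Cauchy--Schwarz the
number of solutions is at least $(n|X|)^2/|S|=n^2|X|/\kappa$.
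\end{proof}

Next comes a pointwise bound, which is the ingredient borrowed from \cite{HaPe}.

\begin{lemma}\label{Pointwise}
For every $d\in G$ we have $m(d)\leq\kappa|S_d|$. In particular, $m$ is supported
on $S-S$.
\end{lemma}

\begin{proof}
Let $B=A\cap(X+d)$. Every $w$ counted by $m(d)$ satisfies
\[
w=a_w+b_w+b_w\in A+B+(X+d).
\]
By Lemma~\ref{Plunnecke}, therefore, $m(d)\leq|X+A+B|\leq\kappa|X+B|$. Now
$X+B\subseteq X+A=S$ and $X+B\subseteq X+X+d\subseteq S+d$. This gives the
Katz--Koester inclusion $X+B\subseteq S_d$, and the lemma follows.
\end{proof}

The last two lemmas already recover the exponent $3$, since
$n/\kappa\leq\max_d m(d)\leq\kappa^2|X|$. Here, informally, is where the saving
comes from. If $n$ were close to $\kappa^3|X|$, then much of the weight would sit
on roughly $|S|$ values of $d$, each with $|S_d|$ close to $|S|$. By
Lemma~\ref{Energy}, most of these $S_d$ would have energy close to $|S|^3$. But
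each additive quadruple in $S_d$ expresses $2d$ as an element of $S+S-S-S$, and so
many representations would force $n$ down to about $|A+S|\leq\kappa^2|X|$. The
following lemma makes this last step precise.

\begin{lemma}\label{Injection}
We have
\[
\sum_d m(d)E(S_d)\leq\kappa|X||S|^4.
\]
\end{lemma}

\begin{proof}
The sum counts the tuples $(w,x,s_1,s_2,s_3,s_4)$ in which $w\in W$, $x\in X$ and,
with $d=b_w-x$,
\[
s_1,s_2,s_3,s_4\in S_d,\qquad s_1+s_2=s_3+s_4.
\]
Send such a tuple to
\[
(x,\ a_w+s_1,\ s_2,\ s_3-d,\ s_4-d)\in X\times(A+S)\times S\times S\times S.
\]
The image determines $w$, because
\[
2x+(a_w+s_1)+s_2-(s_3-d)-(s_4-d)=a_w+2(x+d)=w.
\]
It therefore determines $a_w$, $b_w$ and $d=b_w-x$, and then all four $s_i$. So the
map is injective and the sum is at most $|X||A+S||S|^3$. Finally,
$|A+S|\leq\kappa|S|$ by Lemma~\ref{Plunnecke} with $C=A$.
\end{proof}

\section[Proof of Theorem 1]{Proof of Theorem~\ref{Dilates}}\label{Proof}

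We keep the notation of Section~\ref{Weight}. All sums run over $d\in S-S$; this
set contains the support of $m$, and $E(S_d)>0$ on it. Lemmas~\ref{Pointwise}
and~\ref{Energy} give
\begin{equation}\label{Sixth}
\sum_d\frac{m(d)^6}{E(S_d)}\leq\kappa^6|S|^4.
\end{equation}
By H\"older's inequality with weights $\frac35,\frac15,\frac15$,
\[
\Big(\sum_d m(d)^2\Big)^5\leq
\Big(\sum_d m(d)\Big)^3\Big(\sum_d m(d)E(S_d)\Big)
\Big(\sum_d\frac{m(d)^6}{E(S_d)}\Big).
\]
Inserting Lemma~\ref{Moments}, Lemma~\ref{Injection} and \eqref{Sixth}, and
recalling that $|S|=\kappa|X|$, we find
\[
\frac{n^{10}|X|^5}{\kappa^5}
\leq n^3|X|^3\cdot\kappa|X||S|^4\cdot\kappa^6|S|^4
=\kappa^{15}n^3|X|^{12}.
\]
Thus $n^7\leq\kappa^{20}|X|^7$, and so
\[
|A+2\cdot A|=n\leq\kappa^{20/7}|X|\leq K^{20/7}|A|.
\]
This proves Theorem~\ref{Dilates}.\qed

\begin{thebibliography}{KaKo}

\bibitem[Bu]{Bu}
B. Bukh.
\newblock Sums of dilates.
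\newblock {\em Combin. Probab. Comput.}, 17(5):627--639, 2008.

\bibitem[CPS]{CPS}
J. Cutler, L. Pebody and A. Sarkar.
\newblock Sums, differences and dilates.
\newblock arXiv:2402.18297, 2024.

\bibitem[HaPe]{HaPe}
B. Hanson and G. Petridis.
\newblock A question of Bukh on sums of dilates.
\newblock {\em Discrete Anal.}, Paper No. 13, 21 pp., 2021.

\bibitem[KaKo]{KaKo}
N. H. Katz and P. Koester.
\newblock On additive doubling and energy.
\newblock {\em SIAM J. Discrete Math.}, 24(4):1684--1693, 2010.

\bibitem[KaTa]{KaTa}
N. H. Katz and T. Tao.
\newblock Bounds on arithmetic projections, and applications to the Kakeya
conjecture.
\newblock {\em Math. Res. Lett.}, 6:625--630, 1999.

\bibitem[Pe]{Pe}
G. Petridis.
\newblock New proofs of Pl\"unnecke-type estimates for product sets in groups.
\newblock {\em Combinatorica}, 32(6):721--733, 2012.

\bibitem[Plu]{Plu}
H. Pl\"unnecke.
\newblock Eine zahlentheoretische Anwendung der Graphentheorie.
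\newblock {\em J. Reine Angew. Math.}, 243:171--183, 1970.

\bibitem[Ru]{Ru}
I. Z. Ruzsa.
\newblock On the cardinality of $A+A$ and $A-A$.
\newblock Combinatorics (Keszthely, 1976), Vol. II, 933--938, Colloq. Math. Soc.
J\'anos Bolyai, 18, North-Holland, Amsterdam, 1978.

\bibitem[Shk]{Shk}
I. D. Shkredov.
\newblock Energies and structure of additive sets.
\newblock {\em Electron. J. Combin.}, 21(3), Paper 3.44, 53 pp., 2014.

\end{thebibliography}

\end{document}
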